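\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{{\rm Op}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\sech}{{\rm sech}}
\newcommand{\artanh}{{\rm artanh}\,}
\newcommand{\cL}{\mathcal{L}}
\begin{document}
\title{Number, height and timing of atom-molecule Rabi oscillations
in cavity assisted photoassociation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We solve the master equation for resonant photoassociation of a
Bose-Einstein condensate in a driven, lossy cavity in the limit of a
large atom number $N$. The solution gives the joint distribution of
the atom, molecule and photon numbers, and we prove that its error
vanishes uniformly in time throughout the conversion. The dynamics are
governed by $\mu=\gamma\ln N/(2gN)$, where $g$ is the two-photon
coupling and $\gamma$ the cavity decay rate. For $\mu\geq1$ there are
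no macroscopic Rabi oscillations. For $0<\mu<1$ the atoms revive
exactly $\lceil1/\mu\rceil-1$ times, and the $j$th revival contains a
fraction $(1-j\mu)^2$ of them. The revival times are random. We give
their law in closed form, including the effects of the drive, the
reservoir noise, the detuning and collisions. As a consequence, the
improved mean field theory and the quantum self-consistent population
method previously proposed for this problem make errors of order $N$
in the mean populations whenever revivals occur at exact resonance.
\end{abstract}
\maketitle

\section{Introduction}
A Bose-Einstein condensate can be converted into molecules
collectively, with the population oscillating between the two species
\cite{heinzen}. Such oscillations have now been seen near a Feshbach
resonance \cite{zhang}. If the conversion is a Raman transition in
which one photon belongs to an optical cavity, the light becomes a
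third quantum field. The cavity stores the emitted photons, and these
can later dissociate the molecules again.

Search, Campuzano and Zivkovic \cite{scz} studied the quantum dynamics
of this system, following a mean field analysis in Ref.~\cite{jjs}.
They introduced two closures of the Heisenberg-Langevin equations:
pseudo-angular momentum mean field theory (PAMMF) and the quantum
self-consistent population (QSCP) method. Both predict damped Rabi
oscillations, and QSCP also applies to an undriven cavity. Neither has
an error estimate, and the comparison with the density matrix was
limited to 64 atoms. Both treat the atom number as a c-number, so they
do not give its fluctuations.

Here we replace these closures by a solution that is provably exact as
$N\to\infty$. It covers undriven and weakly driven cavities as well as
drives much stronger than the decay rate. It shows that Rabi
oscillations have a sharp threshold at $\gamma\ln N=2gN$, and it gives
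their number, their heights and the distribution of their times. The
mechanism is simple. Each passage through the almost purely molecular
state lasts a time of order $\ln N/(gN)$, and the photons lost during
one passage lower the normalized field amplitude by a fixed amount
$\mu$. The revivals stop when the amplitude is used up.

Several ingredients have precedents. Vardi, Yurovsky and Anglin
\cite{vardi} showed, by linearization and numerics, that oscillations
in the lossless two-mode model have a period logarithmic in $N$ and
dephase near the molecular state. Other schemes for making molecules
in cavities are studied in Refs.~\cite{olsen,wellnitz}. The random
delay of our first pulse is the familiar one of superfluorescence
\cite{delay}, and ringing in the damped Tavis-Cummings model has
recently been computed for up to $10^3$ emitters \cite{gonzalez}.
Random maps for the spacing of pulses near a classical saddle appear
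in Refs.~\cite{stone,eaves}. On the rigorous side, mean field theory
for open cavity models is known to be exact at fixed times
\cite{meanfield}, whereas the oscillations occur at several multiples
of the logarithmic time at which it breaks down. The long-time
correspondence theorem of Ref.~\cite{hrr} assumes diffusion in every
phase space direction, but here only the cavity is noisy. To our
knowledge, neither the threshold nor the law of the revivals has been
obtained before.

Section II defines the model and the limit. Section III reduces the
quantum dynamics to a classical stochastic process. Section IV states
and proves the solution and compares it with PAMMF and QSCP.

\section{Model}
We use the model of Ref.~\cite{scz}. With $\hat a$, $\hat b$ and
$\hat e$ annihilating atoms, molecules and cavity photons,
\begin{align}
\hat H/\hbar&=\delta\hat b^\dagger\hat b
+\frac{ig}{2}(\hat a^{\dagger2}\hat b\hat e-\hat a^2\hat b^\dagger\hat e^\dagger)
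+\chi_a\hat a^{\dagger2}\hat a^2+\chi_b\hat b^{\dagger2}\hat b^2
+i\varepsilon(\hat e^\dagger-\hat e),\\
\dot\rho&=\frac{1}{i\hbar}[\hat H,\rho]
+\frac\gamma2(2\hat e\rho\hat e^\dagger-\hat e^\dagger\hat e\rho-\rho\hat e^\dagger\hat e).
\end{align}
Phases are chosen so that $g>0$ and $\varepsilon\geq0$. Initially there
are $N=2M$ atoms, with $M$ an integer, and no molecules or photons.

From now on time is measured in units of $2/(gN)$. Define
\begin{equation}
\kappa=\frac{\gamma}{gN},\qquad f=\frac{2\varepsilon}{gN},\qquad
\Delta=\frac{\delta-2\chi_a(N-1)+\chi_b(M-1)}{g\sqrt N}.
\end{equation}
We let $N\to\infty$ under the assumptions
\begin{equation}
\kappa,\ f,\ \frac{\delta}{g\sqrt N},\ \frac{\chi_{a,b}\sqrt N}{g}
\ \text{ bounded},\qquad \tfrac12\kappa\ln N\to\mu\in(0,\infty].
\label{scaling}
\end{equation}
The detuning window $|\delta|\lesssim g\sqrt N$ is the one in which the
methods of Ref.~\cite{scz} were found to disagree with each other. When
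$\kappa$ is small, Eq.~(\ref{scaling}) allows both
$\varepsilon\ll\gamma$ and $\varepsilon\gg\gamma$.

Introduce the operators
\begin{equation}
\hat u=\frac{\hat a^\dagger\hat a}{N},\qquad
\hat E=\frac{\hat e}{\sqrt M},\qquad
\hat S=-\frac{\hat a^2\hat b^\dagger}{N\sqrt M},\qquad
\hat q=\hat u+\hat E^\dagger\hat E .
\end{equation}
Here $-\hat S$ is the operator $\hat L_-$ of Refs.~\cite{vardi,scz}.
The molecule and photon numbers are $M(1-\hat u)$ and
$M(\hat q-\hat u)$. Up to a constant, the Hamiltonian in the new units
is $-\sqrt N\hat Y$, where
\begin{equation}
\hat Y=\sqrt N\,\im(\hat S\hat E^\dagger)-\sqrt2 f\,\im\hat E+\Phi(\hat u).
\label{Y}
\end{equation}
The quadratic polynomial $\Phi$ contains the detuning and collisions.
It has bounded coefficients, $\Phi(0)=0$ and $\Phi(1)=\Delta$. The
Heisenberg generator $\cL$ acts as follows:
\begin{align}
\cL F(\hat u)&=M[F(\hat u)-F(\hat u+1/M)]\hat S\hat E^\dagger+{\rm h.c.},\nonumber\\
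\cL\hat S&=[\hat u(3\hat u-2)-1/N]\hat E
-i\sqrt N[\Phi(\hat u)-\Phi(\hat u+1/M)]\hat S,\nonumber\\
\cL\hat E&=\hat S-\kappa\hat E+f/\sqrt M,\label{exact}\\
\cL\hat q&=-2\kappa\hat E^\dagger\hat E+2f\,\re\hat E/\sqrt M,\qquad
\cL\hat Y=-\kappa[\hat Y-\Phi(\hat u)].\nonumber
\end{align}
It obeys the product rule
\begin{equation}
\cL(\hat A\hat B)=(\cL\hat A)\hat B+\hat A\,\cL\hat B
+2\kappa[\hat e^\dagger,\hat A][\hat B,\hat e].
\label{product}
\end{equation}
The matter space is finite dimensional and the Hamiltonian is linear in
$\hat e$, so all photon moments stay finite. Below, $C$ denotes
constants independent of $N$.

\section{Stochastic Description}
The revivals are seeded by about $\sqrt N$ unconverted atoms, which are
invisible on the scale of $\hat u$. We therefore choose variables that
resolve them. Let $c\in(0,1/6)$ be a small constant, and set
\begin{equation}
\eta=N^{-c},\qquad r=\eta N^{-1/2},\qquad h=N^{-1/3},\qquad
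\hat\ell=-\tfrac12\ln(\hat u+r),\qquad \hat\Sigma=(\hat u+r)^{-1}\hat S .
\end{equation}
Our observables are
$\hat X=(\hat\ell,\hat q,\re\hat\Sigma,\im\hat\Sigma,\re\hat E,\im\hat E,\hat Y)$.
To allow for the unbounded photon number, put $\hat Q=1+\hat q$. We
write $\hat T=O(h)$ if $\|\hat Q^j\hat T\hat Q^{-j-n}\|\leq C_jh$ for
some fixed $n$ and all $j\geq0$.

The matrix element of $\hat S$ has modulus
$[u(u-1/N)(1-u+1/M)]^{1/2}\leq u$. This operator lowers $u$ by $1/M$,
which changes $u+r$ by a relative amount at most $1/(Mr)\leq h$. Hence
$\|\hat\Sigma\|\leq1$, and the first six observables commute up to
$O(h)$. Equations (\ref{exact}) and (\ref{product}) show that
$\cL\hat X$ is given, up to $O(h)$, by the drift of the classical system
\begin{align}
&\dot\ell=v,\qquad \dot\Sigma=\alpha(3u-2)E+2v\Sigma,\qquad
\dot E=(u+r)\Sigma-\kappa E,\qquad \dot q=-2\kappa|E|^2,\nonumber\\
&dY=-\kappa[Y-\Phi(u)]\,dt+\sqrt\kappa\,\sigma\,dW .
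\label{sde}
\end{align}
Here $v+iz=\Sigma E^*$, $u=e^{-2\ell}-r$, $\alpha=u/(u+r)$,
$\sigma^2=u^2(1-u)$, and $W$ is a Brownian motion. The commutators of
the first six observables with the Hamiltonian $-\sqrt N\hat Y$ are
$O(1)$, so they also commute with $\hat Y$ up to $O(h)$.

The noise operators $\hat K_j=\sqrt{2\kappa}[\hat X_j,\hat e]$ are all
$O(h)$, except for
\begin{equation}
\hat K_Y=i\sqrt\kappa(\hat S+f/\sqrt M),\qquad
\hat K_Y^\dagger\hat K_Y=\kappa\hat u^2(1-\hat u)+O(h).
\end{equation}
This operator commutes with each $\hat X_j$ up to $O(h)$. Finally, by
the definitions and Eq.~(\ref{Y}), the three functions
\begin{equation}
R_1=|\Sigma|^2-\alpha^2(1-u),\qquad R_2=q-u-|E|^2,\qquad
R_3=z-\frac{Y+\sqrt2f\,\im E}{\sqrt N(u+r)}
\end{equation}
become $O(h)$ when operators are substituted.

We make Eq.~(\ref{sde}) smooth in two ways. We replace $\sigma$ by
$u[(1-u)^2+\eta^6]^{1/4}$. We also cut off all coefficients except
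$-\kappa Y$ outside the box $-3\leq\ell\leq\frac12\ln(1/r)+3$,
$|\Sigma|,|E|\leq3$. Other functions of $\ell$ are cut off in the same
way.

To obtain a true probability distribution, measure
$\hat X_1,\dots,\hat X_7$ in succession with Gaussian pointers of
variance $h$, in the spirit of Ref.~\cite{ak}. Let $\pi_t$ be the law of
the outcome $x$ in the state $\rho(t)$. The operators $\hat\ell$ and
$\hat q$ commute and come first, so their outcomes have the exact
quantum distribution, up to the pointer noise. The measurement is only
a way to describe $\rho(t)$ and does not enter its evolution.

\medskip\noindent{\bf Lemma 1.} {\em Let $c$ be small enough, and take a
grid of $O(\ln N)$ times in $[0,C\ln N]$ with spacings at most one.
There is a process $x(t)$ that has law $\pi_t$ at the grid times and
solves Eq.~(\ref{sde}) between them, with Brownian increments
independent of the past. With probability $1-o(1)$, its jumps at the
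grid times are at most $\eta$, and $R_i=O(\eta)$ as long as $x$ stays
in the box.}

\medskip\noindent{\em Proof. Step 1: moments.} The atom-cavity coupling
conserves $\hat q$, loss lowers it, and the drive changes it in steps of
$1/M$. Therefore $\cL\hat Q^n\leq C_nN^{-1/2}\hat Q^n$ and
$\cL(\hat q-1)_+\leq CN^{-1/2}\hat Q$. It follows that
$\langle\hat Q^n\rangle\leq C_n$ for $t\leq\sqrt N$, and that
${\rm Prob}(q>3/2)\leq h$ for $t\leq C\ln N$. Equation (\ref{product})
also gives
\begin{equation}
\cL(\hat Y-\Delta)^2\leq-\kappa(\hat Y-\Delta)^2+C\kappa(1-\hat u+1/N).
\label{Ybound}
\end{equation}
Initially $\langle(\hat Y-\Delta)^2\rangle=O(1/N)$, so
$\langle\hat Y^2\rangle\leq C$ at all times.

{\em Step 2: the generator.} Let $\hat U_k=\exp(ik\cdot\hat X)$. The
part of $k\cdot\hat X$ that changes $q$ does so in steps of $1/M$ and is
bounded by $C|k|\hat Q^{1/2}$. Differentiating
$\|\hat Q^j\hat U_{sk}\psi\|^2$ in $s$ then gives
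$\|\hat Q^j\hat U_k\hat Q^{-j}\|\leq C_j(1+|k|/M)^{2j}$. By Duhamel's
formula,
\[
[\hat X_j,\hat U_k]=O(h),\qquad
\hat U_k\hat U_{k'}=\hat U_{k+k'}+O(h),\qquad
\partial_{k_j}\hat U_k=i\hat X_j\hat U_k+O(h),
\]
with constants polynomial in $k$ and $k'$.

For $F(x)=\int\tilde F(k)e^{ik\cdot x}dk$, define
$\Op F=\int\tilde F(k)\hat U_k\,dk$. Call $F$ tame if it is supported in
$|x|\leq3/\eta$ and its derivatives of each order are bounded by a fixed
power of $1/\eta$. For tame $F$, the relations above show that
multiplying $\Op F$ by $\hat X_j$, or by a coefficient function of
$\hat\ell$, is the same as multiplying $F$, up to $O(h\eta^{-C})$. The
exponent $C$ does not depend on $c$.

With $\hat K=\sum_jk_j\hat K_j$, Eq.~(\ref{product}) gives
\begin{equation}
\cL\hat U_k=i\int_0^1\hat U_{sk}(k\cdot\cL\hat X)\hat U_{(1-s)k}\,ds
-\iint\hat U_{s_1k}\hat K^\dagger\hat U_{s_2k}\hat K\hat U_{s_3k}\,ds_1ds_2 .
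\end{equation}
The double integral is over $s_i\geq0$ with $s_1+s_2+s_3=1$. Replace
$\cL\hat X$ and $\hat K$ by their leading parts and commute these to the
left. We obtain
\begin{equation}
\cL\,\Op F=\Op(\mathcal GF)+O(h\eta^{-C}),
\label{gen}
\end{equation}
where $\mathcal G$ is the generator of Eq.~(\ref{sde}) before the
smoothing of $\sigma$ and the cutoffs in $\Sigma$ and $E$.

{\em Step 3: the outcomes.} The Kraus operator for one observable is
$\hat\Gamma_x=(2\pi h)^{-1/4}e^{-(x-\hat X_j)^2/4h}$. In the eigenbasis
of $\hat X_j$ one checks that
\begin{equation}
\int e^{ik_jx}\hat\Gamma_x\hat T\hat\Gamma_x\,dx
=e^{-hk_j^2/2}\,\mathbb E\big[e^{i(k_j/2+y)\hat X_j}\hat Te^{i(k_j/2-y)\hat X_j}\big],
\end{equation}
where $y$ is a centered Gaussian of variance $1/(4h)$. If
$[\hat X_j,\hat T]=O(h)$, the right side is
$e^{ik_j\hat X_j}\hat T+O(h^{1/2})$. Applying this seven times gives
\begin{equation}
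\Big|\int e^{ik\cdot x}d\pi_t-\langle\hat U_k\rangle_t\Big|
\leq Ch^{1/2}(1+|k|)^C .
\label{char}
\end{equation}
Thus $\int F\,d\pi_t=\langle\Op F\rangle_t+O(h^{1/2}\eta^{-C})$ for tame
$F$. Choose $c$ so that this error, multiplied by any of the finitely
many powers of $1/\eta$ that occur below, is at most $\eta^2$. We call
such errors negligible.

Take $F$ to be $R_i^2$ times a cutoff. It follows that the event
$\{|x|\leq2/\eta,\ |R_i|>\eta\}$ has negligible probability. By Step 1
and the Gaussian tails of the pointers, so do the events that $q>2$,
that $u>1+\eta^3$, or that $\ell$ lies more than $\eta^3$ outside the
spectrum of $\hat\ell$. Hence the part of $\{|x|\leq2/\eta\}$ outside
the box is negligible. Applying Eq.~(\ref{char}) to functions of a
single coordinate and using Step 1 gives
$\pi_t(|x|>1/\eta)=O(\eta^2)$.

{\em Step 4: coupling.} Let $\mathcal P_s$ be the transition operator of
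the smoothed Eq.~(\ref{sde}), with $s\leq1$. Take a closed set $A$ and
its $\eta$-neighborhood $A^\eta$. Choose $F$ with
$1_A\leq F\leq1_{A^\eta}$ and $n$th derivatives $O(\eta^{-n})$. Let
$\psi$ be a cutoff that falls from one to zero between $|x|=1/\eta$ and
$2/\eta$.

The function $F_{s'}=\psi\,\mathcal P_{s-s'}F$ is tame. Its $n$th
derivative in $Y$ is $O(\eta^{-n})$, because $Y$ enters Eq.~(\ref{sde})
only through $-\kappa Y$. By Eqs.~(\ref{gen}) and (\ref{char}), up to
negligible errors,
\[
\int F_s\,d\pi_{t+s}-\int F_0\,d\pi_t
=\int_0^sds'\int(\partial_{s'}+\mathcal G)F_{s'}\,d\pi_{t+s'} .
\]
There are three contributions to the right side. The region outside the
box is negligible. Derivatives of $\psi$ give $O(1)$ on a set of
probability $O(\eta^2)$. The smoothing of $\sigma$ gives
$O(\eta^3)\partial_Y^2F_{s'}=O(\eta)$. Therefore
\begin{equation}
(\pi_t\mathcal P_s)(A)\leq\pi_{t+s}(A^\eta)+C\eta .
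\end{equation}
Strassen's theorem \cite{strassen} states that two laws obeying such an
inequality for all closed $A$ can be coupled so that their distance
exceeds $\eta$ with probability at most $C\eta$. We construct $x(t)$ by
running Eq.~(\ref{sde}) over each interval and then jumping according to
this coupling. The total failure probability is $O(\eta\ln N)$.

The bounds on $R_i$ hold at grid times by Step 3. They persist between
grid times because, inside the box,
$\dot R_1=4vR_1$, $\dot R_2=0$ and
$dR_3=(2v-\kappa)R_3\,dt+O(N^{-1/2})dt+O(N^{-1/2})dW$. \hfill$\square$

\medskip
The initial state is unstable and would amplify the jumps of Lemma 1
too strongly, so we treat the early evolution directly. Let
$\lambda=(\sqrt{\kappa^2+4}-\kappa)/2$, so that
$\lambda^2+\kappa\lambda=1$. Define $t_a$ by
$e^{2\lambda t_a}=N^{1-\nu}$, where $\nu>0$ is a constant much smaller
than $c$. Let $\zeta$ be a circular complex Gaussian with
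$\mathbb E|\zeta|^2=1$.

\medskip\noindent{\bf Lemma 2.} {\em For $t\leq t_a$, both
$\langle1-\hat u\rangle$ and $\langle\hat E^\dagger\hat E\rangle$ are
$O(N^{-\nu})$. Suppose that $\kappa$ and $f$ converge. Then under
$\pi_{t_a}$, $(1+\lambda^2)\sqrt Me^{-\lambda t_a}(\Sigma,E)$ converges
in law to $(f+\zeta)(1,\lambda)$, and $Y=\Delta+o(\sqrt\kappa)$ in
probability.}

\medskip\noindent{\em Proof.} Label the matter states by the molecule
number $m$ and regard them as oscillator states. Then
$\sqrt M\hat S=-\hat b^\dagger\varrho(\hat m)$, where
$\varrho=[(N-2m)(N-2m-1)]^{1/2}/N$ for $m<M$ and $\varrho=0$ otherwise.
We have $0\leq\varrho\leq1$, $1-\varrho\leq C(m+1)/N$ and
$|\varrho(m+1)-\varrho(m)|\leq C/N$.

Let $\hat n_e=\hat e^\dagger\hat e$ and $\hat V=\hat m+\hat n_e+1$. Bound
the off-diagonal part of $\cL\hat V^n$ by its row sums, and use
$2\sqrt{mn_e}\leq\lambda m+n_e/\lambda$. This gives
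\[
\cL\hat V^n\leq2n\hat V^{n-1}[\lambda\hat m+(1/\lambda-\kappa)\hat n_e]
+C_n\hat V^{n-1/2}\leq2n\lambda\hat V^n+C_n\hat V^{n-1/2}.
\]
Hence $\langle\hat V^n\rangle\leq C_ne^{2n\lambda t}$. This proves the
first claim and, with Eq.~(\ref{Ybound}), shows that
$\langle(\hat Y-\Delta)^2\rangle=O(N^{-\nu})$ at $t_a$.

Let $\cL_0$ be the generator of the linear amplifier obtained by setting
$\varrho=1$ and $\Phi=0$. In its Langevin equations,
$\hat Z=-\hat b^\dagger+\lambda\hat e$ obeys
$d\hat Z/dt=\lambda\hat Z+\lambda(f+\hat{\mathcal F})$, where
$\langle\hat{\mathcal F}(t)\hat{\mathcal F}^\dagger(t')\rangle=2\kappa\delta(t-t')$.
The combination $\lambda\hat b^\dagger+\hat e$ has bounded moments. The
limit of $e^{-\lambda t}\hat Z$ is Gaussian with mean $f$. Its normally
and antinormally ordered variances are $1$ and
$\lambda^2+\kappa\lambda=1$, so it has the moments of $f+\zeta$.

Now let $\hat P$ be a polynomial of degree $n$ in $\hat b$, $\hat e$ and
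their adjoints. Then $e^{t\cL_0}\hat P$ is a polynomial of degree at
most $n$ with coefficients $O(e^{n\lambda t})$. By the bounds on
$\varrho$, the action of $\cL-\cL_0$ on each of its monomials is bounded
by $C(\hat V^{n/2+1}/N+\hat V^{n/2}/\sqrt N)$. Duhamel's formula shows
that the exact and linear values of $\langle\hat P\rangle_t$ differ by
at most
\[
Ce^{n\lambda t}\big(e^{2\lambda t}/N+t/\sqrt N\big),
\]
which is $o(e^{n\lambda t})$ at $t_a$. Moreover,
$\sqrt M\hat\Sigma=-\hat b^\dagger[1+O(\hat V/N+r)]$. All moments of
real linear combinations of the rescaled quadratures therefore converge
to the stated Gaussian ones, and so do the characteristic functions.
For small $\nu$, Eq.~(\ref{char}) transfers this statement, and the
bound on $\hat Y$, to $\pi_{t_a}$. \hfill$\square$

\section{Analytical Results}
We first describe the solution. Let $\Theta(t)$ solve
\begin{equation}
\ddot\theta+\kappa\dot\theta=\tanh\theta\,\sech^2\theta
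\label{theta}
\end{equation}
with $\Theta\sim e^{\lambda t}$ as $t\to-\infty$. This is the unstable
manifold of the origin, and $\sinh\Theta=e^t$ when $\kappa=0$. Write
$f+\zeta=|f+\zeta|e^{i\phi}$ and define the delay
\begin{equation}
t_0=\frac1\lambda\ln\frac{(1+\lambda^2)\sqrt M}{|f+\zeta|}.
\label{t0}
\end{equation}
Let $p_j=1-j\mu$, and let $J$ be the number of $j\geq1$ with $p_j>0$.
For $1\leq j\leq J$ define
\begin{align}
\Pi_j(t)&=\frac{2p_j^2}{1+p_j^2+(1-p_j^2)\cosh2p_jt},\qquad
\tau_j=\frac{\artanh p_j}{p_j^2},\qquad
\beta_j=p_j\tau_j+\frac12\ln\frac{1-p_j^2}{4p_j^2},\nonumber\\
D_j&=\frac{p_j(3p_j^2-1)+(1-p_j^2)(1+3p_j^2)\artanh p_j}{4p_j^2},
\end{align}
and set $\beta_0=0$ and $D_0=1/4$. Let $G_0,G_1,\dots$ be standard real
Gaussians, independent of each other and of $\zeta$. Put
\begin{align}
\xi_j&=\Delta+(-1)^{j-1}\sqrt2f\sin\phi+\sqrt\kappa\sum_{i=0}^{j-1}\sqrt{D_i}\,G_i,
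\label{xi}\\
A_j&=1-\kappa\sum_{i=1}^j\Big[\ln\frac{2\sqrt N}{|\xi_i|}-\beta_{i-1}-\beta_i\Big],
\label{A}\\
t_j&=t_0-\frac{\ln A_j}{\kappa}+\tau_j+2\sum_{i=1}^{j-1}\tau_i .
\label{tj}
\end{align}
Since $A_j\to p_j$ in probability, the event $A_j\leq0$ is irrelevant,
and on it we omit pulse $j$. Finally, let
\begin{equation}
u_*(t)=\sech^2\Theta(t-t_0)+\sum_{j=1}^J\Pi_j(t-t_j),\qquad
q_*(t)=\sech^2\Theta(t-t_0)+\dot\Theta(t-t_0)^2 .
\label{solution}
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Under the assumptions
(\ref{scaling}), for every polynomial or bounded continuous function
$F$,
\begin{equation}
\lim_{N\to\infty}\ \sup_{0\leq t\leq\sqrt N}
\big|\langle F(\hat u,\hat q)\rangle_t-\mathbb E\,F(u_*(t),q_*(t))\big|=0 .
\end{equation}
For $\varepsilon=0$ the supremum may be taken over all $t\geq0$.}

\medskip
All pulses occur within a time $O(\ln N)$, so the interval in the
theorem contains the whole conversion. The proof occupies the next two
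subsections.

It suffices to consider an arbitrary sequence of observation times and
to pass to subsequences. We may thus assume that $\kappa$ and $f$
converge. We may assume the same for the ratios of $\sqrt\kappa$, $f$
and $\Delta$ to $\bar\xi=\sqrt\kappa+f+|\Delta|$. The limit laws of
$f+\zeta$ and $\xi_j/\bar\xi$ have no atom at zero. After discarding an
event of arbitrarily small probability, their moduli are therefore
bounded above and below. Errors below are meant in probability, and the
moment bounds of Step 1 extend the result to polynomials.

Lemma 2 settles the times $t\leq t_a$. At late times we use
$\cL\hat q\leq f^2/(2\kappa M)$, which follows from Eq.~(\ref{exact}).
Once $\langle\hat q\rangle$ is small, it remains small until
$t=\sqrt N$, and forever if $f=0$. Since $0\leq\hat u\leq\hat q$, we need
only follow the system until $q$ is small. We do this with the process
of Lemma 1, started at $t_a$, with the observation time on its grid.

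\subsection{First Pulse, $\kappa$ Bounded}
Call a point planar if
\begin{equation}
\Sigma=e^{i\phi}\tanh\theta,\qquad E=e^{i\phi}\dot\theta,\qquad
u=\sech^2\theta,\qquad q=u+\dot\theta^2 .
\end{equation}
For $r=0$, Eq.~(\ref{sde}) preserves this form with constant $\phi$ and
reduces to Eq.~(\ref{theta}).

Define the realization of $\zeta$ by
$f+\zeta=(1+\lambda^2)\sqrt Me^{-\lambda t_a}\Sigma(t_a)$. By Lemma 2 and
the bounds $R_i=O(\eta)$, the point $x(t_a)$ is within $O(\eta N^\nu)$
of a planar point with
\[
\theta=e^{\lambda(t_a-t_0)}[1+o(1)],\qquad\dot\theta=\lambda\theta[1+o(1)].
\]
The interval from $t_a$ to $t_0+O(1)$ has length $O(\nu\ln N)$. By
Gronwall's inequality, this initial error, the jumps and the terms in
$r$ grow by at most $N^{C\nu}$. For small $\nu$ they remain below a
negative power of $N$.

The derivative of the right side of Eq.~(\ref{theta}) has modulus at
most one. If $d$ is the difference of two solutions, it follows that
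$|d|+\lambda|\dot d|$ grows at most as $e^{\lambda t}$. The planar
solution and its derivative therefore agree with $\Theta(t-t_0)$ and its
derivative up to $o(e^{\lambda(t-t_0)})$. This proves the theorem up to
$t_0+O(1)$.

We have $\dot\Theta>0$ at all times, since $\ddot\Theta$ would be
positive at a first zero of $\dot\Theta$. Equation (\ref{theta}) has no
equilibrium with $\theta>0$, so $\Theta\to\infty$. If $\kappa$ has a
positive limit, then also $\dot\Theta\to0$, and $q_*$ becomes small
within a bounded time after $t_0$. This completes the proof in that
case.

\subsection{Revivals, $\kappa\to0$}
Put $p=\sqrt q$ and $w=v/p$. We follow the process while
$p\geq p_{\min}$, where $p_{\min}$ is a small constant, smaller than
$p_J$ if $J\geq1$. Fix $u_0\ll p_{\min}^2$. We call a period with
$u<u_0$ a passage and a period with $u>u_0$ a pulse. We take
$N\to\infty$ first, then $u_0\to0$, and then $p_{\min}\to0$.

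We shall see that $r/u$ stays below a negative power of $N$. The effects
of $r$, the jumps and the $R_i$ then remain $o(1)$ after multiplication
by any power of $\ln N$ or $1/\kappa$, so we leave them out of the
formulas. Equation (\ref{sde}) and $R_i=0$ give
$\dot v=u(1+q-2u)-2z^2-\kappa v$ and $v^2+z^2=(1-u)(q-u)$. Hence
\begin{equation}
\dot p=-\kappa p+\frac{\kappa u}{p},\qquad \dot\ell=pw,\qquad
\dot w=-2p(1-w^2)+O(u),\qquad
1-w^2=\frac{\xi^2}{N(u+r)^2}+O(u),
\label{pw}
\end{equation}
where $\xi=(Y+\sqrt2f\,\im E)/p$. Define
\begin{equation}
T=t+\frac{\ln p}{\kappa},\qquad
I_{\rm in}=\frac p\kappa+\ell-\frac12\ln\frac{1+w}2,\qquad
I_{\rm out}=\frac p\kappa-\ell+\frac12\ln\frac{1-w}2 .
\end{equation}
Differentiation using Eq.~(\ref{pw}) gives
\begin{equation}
\dot T=u/p^2,\qquad \dot I_{\rm in}=O(u)\ \ (w\geq-\tfrac12),\qquad
\dot I_{\rm out}=O(u)\ \ (w\leq\tfrac12).
\label{invariants}
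\end{equation}
We also have
\begin{equation}
d(Y/p)=\kappa\,O(u)\,dt+\sqrt\kappa\,(\sigma/p)\,dW,\qquad
\frac{d}{dt}(E/p)=O(u).
\label{Yp}
\end{equation}

{\em End of the first pulse.} As $\kappa\to0$, $\Theta$ tends to the
solution with $\sinh\Theta=e^t$ and $\dot\Theta=\tanh\Theta$. By
dominated convergence, $(1-p)/\kappa=\int|E|^2dt/p$ tends to
$\ln\cosh\Theta=\ell$. When $u$ reaches $u_0$ we have
$t-t_0=\ell+O(u_0)$ and $w=1-O(u_0)$. Thus
\begin{equation}
T=t_0+O(u_0),\qquad I_{\rm in}=1/\kappa+O(u_0),\qquad E/p=e^{i\phi}+O(u_0).
\label{start}
\end{equation}
Along this pulse $\dot u=-2u(1-u)$ in the limit, so
$\int\sigma^2dt=1/4+O(u_0)$. Also $\int(1-u)dt=O(1)$ and
$\Phi(1)=\Delta$, so the drift in Eq.~(\ref{sde}) changes $Y$ by only
$O(\kappa)$. Therefore $\xi=\xi_1+O(u_0\bar\xi)$, where $G_0$ is the
normalized Brownian integral over the pulse.

{\em Passage $j$.} Suppose that it starts with $w=1-O(u_0)$,
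$\kappa I_{\rm in}=p_{j-1}+o(1)$ and $\xi=\xi_j+O(u_0\bar\xi)$, where
$p_0=1$. Let $t_*$ be the first time at which $w\leq0$.

Before $t_*$, the quantity $\ell-\frac12\ln(1+w)$ increases at the rate
$p+O(u)$. So $u$ decays exponentially and $\int u\,dt=O(u_0)$. By
Eqs.~(\ref{invariants}) and (\ref{Yp}), $T$, $I_{\rm in}$, $E/p$ and
$\xi/\bar\xi$ then change by only $O(u_0)$. The last relation in
Eq.~(\ref{pw}) keeps $u\geq|\xi_j|N^{-1/2}[1-O(u_0)]$. This justifies
the neglect of $r$ and keeps the process in the box.

At $t_*$ the same relation gives $u=|\xi_j|N^{-1/2}[1+O(u_0)]$. Since
$I_{\rm out}-I_{\rm in}=\ln(u/2)$ when $w=0$, we find
\begin{equation}
I_{\rm out}=I_{\rm in}-\ln\frac{2\sqrt N}{|\xi_j|}+O(u_0).
\label{passage}
\end{equation}

After $t_*$, and as long as $w\leq1/2$, the quantity
$-\ell+\frac12\ln(1-w)$ increases at the rate $p+O(u)$. So $u$ grows
exponentially, and again $\int u\,dt=O(u_0)$ until $u$ returns to $u_0$.
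Because $\dot w\leq O(u)$, we have $w\leq O(u_0)$ throughout, so the
condition $w\leq1/2$ is never violated. Thus $T$, $I_{\rm out}$, $E/p$
and $\xi/\bar\xi$ change by only $O(u_0)$.

The passage can end only when $\ell=O(1)$. By Eq.~(\ref{passage}) this
requires $p=\kappa I_{\rm out}+o(1)=p_{j-1}-\mu+o(1)$. If $j>J$, it
therefore does not end while $p\geq p_{\min}$. If $j\leq J$, then before
$t_*$ we have $p=p_{j-1}-\kappa\ell+o(1)\geq p_{j-1}-\mu/2-o(1)$, and
after $t_*$ we have $p=p_j+\kappa\ell+o(1)$. Since $p$ keeps decreasing,
the passage does end. It does so with $p=p_j+o(1)$, $z=o(1)$ and
$w=-1+O(u_0)$.

{\em Pulse $j$.} The pulse starts within $o(1)$ of a planar point with
$\dot\theta<0$. On bounded time intervals the path converges to the
$\kappa=0$ orbit, which satisfies $\dot u^2=4u^2(1-u)(p_j^2-u)$. This
orbit is $u=\Pi_j(t-t_j')$, where $t_j'$ is the time of the maximum. The
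velocity $\dot\theta$ changes sign there, so the pulse reverses $E/p$.
Elementary integration gives
\begin{align}
\int_0^\infty\Pi_j\,dt&=\artanh p_j,\qquad
\int_{-\infty}^\infty\Pi_j^2(1-\Pi_j)\,dt
=\int_0^{p_j^2}u\sqrt{\frac{1-u}{p_j^2-u}}\,du=p_j^2D_j,\nonumber\\
-\frac12\ln\Pi_j(t)&=p_j|t|+\frac12\ln\frac{1-p_j^2}{4p_j^2}+O(\Pi_j).
\end{align}
Let $A_j'=p(t_j')$. Integrating the first of Eqs.~(\ref{pw}) from $t_j'$
to each end of the pulse, we obtain
\begin{equation}
I_{\rm out}=\frac{A_j'}\kappa-\beta_j+O(u_0)\ \text{ at entry},\qquad
I_{\rm in}=\frac{A_j'}\kappa+\beta_j+O(u_0)\ \text{ at exit}.
\label{pulse}
\end{equation}
In each half of the pulse, $T$ increases by $\tau_j+O(u_0)$.

By Eq.~(\ref{Yp}), $Y/p$ gains a drift $O(\kappa)=o(\bar\xi)$ and a
Brownian integral. The quadratic variation of that integral, divided by
$\kappa$, converges to the deterministic value $D_j+O(u_0)$. After
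normalization it therefore converges to a standard Gaussian $G_j$ that
is independent of the past. With the reversal of $E/p$, this gives
$\xi=\xi_{j+1}+O(u_0\bar\xi)$ and closes the induction.

{\em Conclusion.} Equations (\ref{start}), (\ref{passage}) and
(\ref{pulse}) yield $A_j'=A_j+\kappa\,O(u_0)$. Since
$t_j'=T(t_j')-\kappa^{-1}\ln A_j'$, we get $t_j'=t_j+O(u_0)$. The
realized variables $\zeta,G_0,\dots,G_J$ converge jointly to the stated
law. Up to deterministic shifts and $o(1)$, the times $t_j$ are almost
everywhere continuous functions of them; see Eq.~(\ref{jitter}) below.

Between pulses, both $u$ and $u_*$ are $O(u_0)$. For $t\geq t_0$ we have
$q=e^{-2\kappa(t-T)}=e^{-2\kappa(t-t_0)}+o(1)$. The same holds for
$q_*$, because $\Theta$ is itself a passage that never ends. At the
deterministic time
$(2\lambda)^{-1}\ln N+\kappa^{-1}\ln[1/(2p_{\min})]=O(\ln N)$, we
therefore have $q=O(p_{\min}^2)$. The late-time bound on
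$\langle\hat q\rangle$ now completes the proof. \hfill$\square$

\subsection{Fluctuations and Comparison with PAMMF and QSCP}
The theorem shows that macroscopic Rabi oscillations occur if and only
if $\mu<1$. There are then $J=\lceil1/\mu\rceil-1$ revivals, of heights
$(1-j\mu)^2$. In particular, they disappear as $N\to\infty$ for every
fixed positive $\gamma/(gN)$, however small.

Expanding Eq.~(\ref{tj}) gives
\begin{equation}
t_j=\bar t_j-\ln|f+\zeta|-\frac1{p_j}\sum_{i=1}^j\ln\frac{|\xi_i|}{\bar\xi}+o(1),
\label{jitter}
\end{equation}
where $\bar t_j$ is deterministic. The jitter is comparable to the pulse
width, so the atom number fluctuates by an amount of order $N$ during
every pulse. For $f=\Delta=0$, the limit law of $t_1-\bar t_1$ has
variance
\begin{equation}
\frac{\pi^2}{24}+\frac{\pi^2}{8(1-\mu)^2}.
\end{equation}
A strong drive fixes the initial delay but does not fix the revival
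times. For $\Delta=0$ and $f\to\infty$, taken after $N\to\infty$, the
variable $\sqrt2f\sin\phi$ tends to a standard Gaussian $G$. The jitter
then becomes $-(j/p_j)\ln|G|$ plus a constant.

We now compare with the closures of Ref.~\cite{scz} at
$\delta=\chi_a=\chi_b=0$. Write $P=\langle\hat S\hat S^\dagger\rangle$,
$\mathcal N=\langle\hat E\hat E^\dagger\rangle$,
$\mathcal C=\re\langle\hat S\hat E^\dagger\rangle$ and
$\Lambda=u(3u-2)-1/N$. The QSCP equations imply
\begin{equation}
\dot u=-2\mathcal C,\qquad \dot P=2\Lambda\mathcal C,\qquad
\dot{\mathcal C}=P+\Lambda\mathcal N-\kappa\mathcal C+O(N^{-1/2}),
\label{closure}
\end{equation}
with $P\geq0$ and $\mathcal C^2\leq P\mathcal N$. PAMMF implies the same
equations with factorized expectation values. The first two integrate to
$P=(1-u)(u^2-1/N)$. Both closures therefore always leave at least
$\sqrt N$ atoms unconverted, which accounts for the incomplete
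conversion reported in Ref.~\cite{scz}. In our solution, the turning
point lies instead at the random atom number $|\xi_j|\sqrt N$.

\medskip\noindent{\bf Corollary.} {\em For $\delta=\chi_a=\chi_b=0$ and
$0<\mu<1$, neither closure reproduces the mean atom and photon numbers
with an error $o(N)$ uniformly over $t\leq\sqrt N$.}

\medskip\noindent{\em Proof.} Suppose that one of them does. Along a
subsequence, $t_1-\bar t_1$ converges in law to a nonconstant random
variable $\tau$. Measure time from $\bar t_1$. By the theorem, on bounded
intervals the closure satisfies
$u\to\bar u(t)=\mathbb E\,\Pi_1(t-\tau)$ and $u+\mathcal N\to p_1^2$.
Equation (\ref{closure}) then forces
\[
\ddot{\bar u}=4p_1^2\bar u-6(1+p_1^2)\bar u^2+8\bar u^3 .
\]
The positive solutions that vanish at $t=\pm\infty$ are the translates of
$\Pi_1$, which reach the value $p_1^2$. But $\bar u<p_1^2$ everywhere,
because $\tau$ is not constant. \hfill$\square$

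\section{Conclusions}
We have obtained the large-$N$ distribution of the atom, molecule and
photon numbers in resonant cavity assisted photoassociation. The atoms
convert in one delayed pulse and then revive a finite number of times,
fixed by $\gamma\ln N/(2gN)$. Each revival has a definite height and a
random time, given by Eqs.~(\ref{xi})--(\ref{tj}). Averaging over these
times lowers and broadens the mean oscillations, an effect that PAMMF
and QSCP miss at leading order. The proof reaches beyond the logarithmic
breakdown time because it compares the quantum and classical evolutions
only over unit intervals, in variables for which the accumulated errors
stay small.

The result has limits. It concerns single-time statistics, and we have
not proved a rate of convergence. Some neglected terms vanish only as
inverse powers of $\ln N$. The neglected ratio $f/(\kappa\sqrt M)$ of the
empty-cavity amplitude to $\sqrt M$ is still about $0.3$ for the
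parameters of Fig.~2 of Ref.~\cite{scz}, so we do not claim quantitative
accuracy there. The case $\mu=0$, drives $\varepsilon\gg gN$, detunings
$|\delta|\gg g\sqrt N$ and the driven steady state are not covered.

\end{document}
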